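\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{notation}[thm]{Notation}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sff}{II}
\newcommand{\gbar}{\overline{g}}
\newcommand{\nbar}{\overline{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Future complete space-times without CMC hypersurfaces]{Future complete cosmological space-times without constant mean curvature Cauchy hypersurfaces}
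\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Galloway and Ling that a spatially compact, future time-like geodesically complete space-time satisfying the time-like convergence condition has a Cauchy hypersurface of constant mean curvature. Counterexamples exist over every closed manifold of dimension $n\geq 2$. For $n\geq 3$ they also satisfy the dominant energy condition and are inextendible. In these space-times the prescribed mean curvature flow with a positive constant forcing term breaks down in finite time, whatever the initial Cauchy hypersurface. We also determine exactly when the conjecture fails: the only obstructions are non-compact space-like hypersurfaces of non-positive mean curvature which escape to future infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

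This paper is concerned with the existence of space-like Cauchy hypersurfaces of constant mean curvature (CMC) in spatially compact space-times. On such a hypersurface the Einstein constraint equations decouple under the conformal method, and the mean curvature provides a preferred time for the evolution problem. We refer to Rendall \cite{Ren} and to Dilts and Holst \cite{DH} for surveys. \medskip

Gerhardt \cite{Ger83} and Bartnik \cite{Bar84} constructed hypersurfaces of prescribed mean curvature between two barriers. Ecker and Huisken \cite{EH} obtained them as limits of the prescribed mean curvature flow
\begin{equation}\label{flow}
\partial_sF=(H-\mathcal H)\,\nu,\qquad F(0)=F_0,
\end{equation}
where $\nu$ is the future unit normal, $H$ the mean curvature and $\mathcal H$ the prescribing function; see also Gerhardt \cite{Ger00}. Gentile and Vertman \cite{GV} studied this flow for non-compact Cauchy hypersurfaces of generalized Robertson-Walker space-times. Their convergence result assumes the time-like convergence condition and a barrier on one side. The basic question left by these works is whether barriers can be replaced by hypotheses on the space-time alone. \medskip

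Time-like convergence is not enough. Space-times satisfying it and having no CMC Cauchy hypersurface were found by Bartnik \cite{Bar88}, by Chru\'sciel, Isenberg and Pollack \cite{CIP}, and by Ling and Ohanyan \cite{LO1,LO2}. However, all completeness results we know of for these examples are negative, see \cite{BLP,LO2}. Galloway and Ling proposed that completeness to the future is the missing hypothesis.

\begin{conj}[\cite{GL18}, {\cite[Conjecture 2]{GL24}}]\label{conj}
A future time-like geodesically complete space-time with compact Cauchy hypersurfaces, which satisfies the time-like convergence condition, contains a CMC Cauchy hypersurface.
\end{conj}

They proved this in \cite{GL18} when the time-like sectional curvatures are non-positive. In \cite{GL24} they proved it, using the flow \eqref{flow}, when some Cauchy hypersurface has $H\geq 0$. The full statement would imply the splitting conjecture of Bartnik \cite{Bar88}. We show that Conjecture \ref{conj} is false, and we identify the obstruction.

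\subsection{Setting and notation}

\begin{setting}\label{setting}
Let $(N,\gbar)$ be a smooth connected space-time of dimension $n+1\geq 3$ with the following properties.
\begin{enumerate}
\item It is globally hyperbolic with compact Cauchy hypersurfaces.
\item It satisfies the time-like convergence condition, also called the strong energy condition: $\ric(Y,Y)\geq 0$ for all time-like $Y$.
\item It is future time-like geodesically complete.
\end{enumerate}
\end{setting}

\begin{notation}
\begin{enumerate}
\item Space-like hypersurfaces are smooth and without boundary. The mean curvature is $H=\operatorname{div}\nu$, so that expanding hypersurfaces have $H>0$, and $\Delta=\operatorname{div}\nabla$. Both signs are opposite to those in \cite{GV}.
\item We write $d$ for the Lorentzian distance, and $I^\pm$, $J^\pm$ for chronological and causal futures and pasts. The gradient on $N$ is $\nbar$.
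\item We set $m=n-1$ and write $g_\Sph$ for the round metric on $\Sph^m$.
\item The dominant energy condition means that $G=\ric-\frac12\scal\cdot\gbar$ satisfies $G(Y,Z)\geq0$ for all future directed causal $Y,Z$.
\end{enumerate}
\end{notation}

\subsection{Statement of the main results}

Our first result is the counterexample. Its proof is completed in \S\ref{sign-sub}.

\begin{thm}\label{main}
Let $M$ be any closed connected manifold of dimension $n\geq2$. There is a space-time $(N,\gbar)$ as in Setting \ref{setting}, with Cauchy hypersurfaces diffeomorphic to $M$, such that
\begin{enumerate}
\item every causal geodesic is future complete;
\item the mean curvature of every space-like Cauchy hypersurface takes both positive and negative values.
\end{enumerate}
In particular there is no CMC Cauchy hypersurface. If $n\geq3$, then moreover
\begin{enumerate}
\setcounter{enumi}{2}
\item the dominant energy condition holds;
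\item $(N,\gbar)$ is inextendible as a Lorentzian manifold with $C^2$ metric.
\end{enumerate}
\end{thm}

By (4), the absence of CMC hypersurfaces is not the result of cutting off part of a larger space-time. Theorem \ref{main} also addresses two further questions. Ling and Ohanyan \cite{LO2} asked for cosmological space-times without CMC Cauchy hypersurfaces over prime $3$-manifolds, and here $M$ is arbitrary. Galloway and Ling \cite[\S5.1]{GL24} asked whether the future causal boundary is always space-like in Setting \ref{setting}. By Proposition \ref{boundary} it is not. \medskip

\noindent The consequence for the flow is proved in \S\ref{flow-sub}.

\begin{cor}\label{main-flow}
In the space-times constructed for Theorem \ref{main}, every solution of \eqref{flow} through space-like Cauchy hypersurfaces, with $\mathcal H\geq c$ for a constant $c>0$, has finite existence time.
\end{cor}

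Our next result, proved in \S\ref{conformal-sub}, shows that strict time-like convergence does not help. It also shows that the CMC hypersurfaces of \cite{GL24}, when they exist, need not cover the future. Space-times not covered by CMC hypersurfaces go back to Isenberg and Rendall \cite{IR}; the point here is future completeness.

\begin{thm}\label{main-strict}
For every $M$ as above there are two future causally geodesically complete space-times as in Setting \ref{setting}, with Cauchy hypersurfaces diffeomorphic to $M$ and with $\ric(Y,Y)>0$ for all causal $Y\neq0$, such that
\begin{enumerate}
\item the first has no CMC Cauchy hypersurface;
\item the second has CMC Cauchy hypersurfaces, but there is a point whose chronological future meets none of them.
\end{enumerate}
\end{thm}

Our last result says that every counterexample arises from the same mechanism.

\begin{defn}\label{pocket}
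A \emph{pocket} is a connected, non-compact, properly embedded space-like hypersurface with $H\leq0$ which lies in the future of some Cauchy hypersurface.
\end{defn}

Fix a space-like Cauchy hypersurface $S$ and put $S_k=\{d(S,\cdot)=k\}$. Following Minguzzi \cite{Min}, the \emph{future cosmological development} $\mathcal O$ is the set of $x\in N$ for which $k-d(x,S_k)$ stays bounded as $k\to\infty$. It is a past set. It contains the past of every future $S$-ray, that is, of every unit speed time-like geodesic $\gamma:[0,\infty)\to N$ issuing from $S$ with $d(S,\gamma(k))=k$ for all $k$. The following is proved in \S\ref{pocket-sec}.

\begin{thm}\label{main-pocket}
In Setting \ref{setting} the following are equivalent.
\begin{enumerate}
\item There is no CMC Cauchy hypersurface.
\item The chronological past of every Cauchy hypersurface meets a pocket.
\end{enumerate}
The pockets in (2) can be chosen maximal outside a compact set. Moreover, no pocket meets $\mathcal O$. In particular, a CMC Cauchy hypersurface exists whenever $\mathcal O$ contains a Cauchy hypersurface.
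\end{thm}

\begin{rmk}
Our examples are not vacuum, and we do not decide Conjecture \ref{conj} for vacuum space-times. They are past incomplete, so they do not contradict Bartnik's splitting conjecture.
\end{rmk}

\subsection{Main ideas and relation to earlier work}

We list the steps which produce a pocket without destroying future completeness. \medskip

\emph{i)} A pocket has to be hidden behind an event horizon. Galloway and Ling \cite[\S5.1]{GL24} observed that horizons can occur in Setting \ref{setting}: one direction may expand faster than linearly if the others decelerate. Their example is homogeneous, hence foliated by CMC hypersurfaces. We use their observation on a cylinder $\R\times\Sph^m$. \medskip

\emph{ii)} We stop the expansion along the cylinder, at a time which depends on the position and tends to infinity at a finite value of the axial coordinate. This respects time-like convergence. It leaves an infinite wedge of two-dimensional Minkowski space as the base of a warped product. \medskip

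\emph{iii)} Over a flat base, time-like convergence essentially amounts to concavity of the radius of the spheres. We close up the cylinder using a concave radius function. The resulting region is foliated by non-compact hypersurfaces with a conical tip and $H<0$, and every Cauchy hypersurface enters it. \medskip

\emph{iv)} Rendall \cite{Ren} suggested, with black holes in mind, that the region covered by CMC hypersurfaces should be bounded by non-compact maximal hypersurfaces. Theorem \ref{main-pocket} is in that spirit. Its analytic inputs are the existence theorem of Gerhardt and Bartnik, and Bartnik's interior gradient estimate \cite{BarActa}.

\subsection{Outline of the paper}

In \S\ref{geometry-sec} we collect curvature formulae and comparison results. The space-time is defined in \S\ref{construction-sec}. We verify the energy conditions in \S\ref{energy-sec}, and completeness and inextendibility in \S\ref{causal-sec}. In \S\ref{mean-sec} we study its Cauchy hypersurfaces. The final \S\ref{pocket-sec} is independent of the construction.

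\section{Geometry of warped products and space-like hypersurfaces}\label{geometry-sec}

\subsection{Intrinsic geometry}

Consider a metric $\gbar=g_Q+g_F$, where
\[
g_Q=-dt^2+A(t,x)^2dx^2,\qquad g_F=r(t,x)^2g_\Sph .
\]
Put $e_0=\partial_t$, $e_1=A^{-1}\partial_x$, $k=A_t/A$, and let $e_2$ be any unit vector tangent to the sphere. By the warped product formulae \cite[Corollary 7.43]{ON}, the Ricci tensor has no components mixing base and fibre, it equals $R_{22}\,g_F$ on the fibre, and
\begin{equation}\label{ricci}
\begin{split}
R_{00}&=-\frac{A_{tt}}{A}-m\frac{r_{tt}}{r},\qquad
R_{01}=-m\,\frac{e_1r_t-k\,e_1r}{r},\\
R_{11}&=\frac{A_{tt}}{A}+m\,\frac{kr_t-e_1e_1r}{r},\\
R_{22}&=\frac{r_{tt}+kr_t-e_1e_1r}{r}+(m-1)\frac{1+r_t^2-(e_1r)^2}{r^2}.
\end{split}
\end{equation}
We call a symmetric tensor \emph{semi-definite} if it is non-negative on all vectors, causal or not.

\begin{lem}\label{dec}
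Let $m\geq2$. If $\ric-\lambda(g_F-g_Q)$ is semi-definite at a point for some $\lambda\geq0$, then the dominant energy condition holds there. For $\lambda=0$ this is true for any Lorentzian metric.
\end{lem}

\begin{proof}
The tensor $G$ is linear in $\ric$, and a semi-definite tensor is a sum of squares $\beta\otimes\beta$. Such a square contributes $G_{00}=\frac12(\beta_0^2+\sum_i\beta_i^2)$ and $G_{0i}=\beta_0\beta_i$ in any orthonormal frame. Thus $G_{00}\geq(\sum_iG_{0i}^2)^{1/2}$ in every frame, which is the dominant energy condition. The tensor $g_F-g_Q$ contributes $-\frac m2g_Q+(2-\frac m2)g_F$. This has energy density $\frac m2$ and principal pressures $-\frac m2$ and $2-\frac m2$, of modulus at most $\frac m2$.
\end{proof}

\subsection{Extrinsic geometry}

We recall some standard facts, cf.\ \cite{BEE,ON}.

\begin{lem}\label{comparison}
In Setting \ref{setting}, let $S$ be a space-like Cauchy hypersurface and $K_L=\{q\in J^+(S): d(S,q)\leq L\}$.
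\begin{enumerate}
\item Let a geodesic of length $L>0$ from $p\in\Sigma$ to $q\in\Sigma'$ realize the distance between the sets $\Sigma$ and $\Sigma'$. If $\Sigma$ is a space-like hypersurface, then $H_\Sigma(p)\geq-n/L$. If $\Sigma'$ is one, then $H_{\Sigma'}(q)\leq n/L$. If both are, then $H_{\Sigma'}(q)\leq H_\Sigma(p)$.
\item $K_L$ is compact.
\item If $H_S\leq0$, then $\vol(K_L)\leq L\vol(S)$.
\item $H_S$ is not everywhere negative.
\end{enumerate}
\end{lem}

Here (1) follows from the second variation of length, and (4) is Hawking's singularity theorem. For (2) and (3), note that the closed set $K_L$ is covered by maximizing normal geodesics of length at most $L$. The normal exponential map is defined on all of $[0,L]\times S$. If $H_S\leq0$, the Raychaudhuri equation bounds its Jacobian by $1$ up to the first focal point.

\section{Construction of the space-time}\label{construction-sec}

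The space-time consists of four regions: a core, a neck, a transition region and a wedge. In each of them $t$ ranges over $(0,\infty)$. There are two parameters $\eta,\eps\in(0,1]$, which are fixed in \S\ref{energy-sec} and depend only on $n$.

\subsection{The scale factors}

Write $D=t\partial_t$ and set
\[
\omega=(1+t^2)^{-1/20},\qquad a=\frac t\omega,\qquad b=t\omega^2,\qquad
\mu=-\frac{D\omega}{\omega}=\frac{t^2}{10(1+t^2)} .
\]
For $t>0$ we have $0<\mu<\frac1{10}$ and $0<D\mu<2\mu$. If $DE/E=p$ for a positive function $E$, then $t^2E_{tt}/E=Dp+p^2-p$. Hence
\begin{align*}
\frac{Da}a&=1+\mu, & t^2\frac{a''}a&=D\mu+\mu(1+\mu),\\
\frac{Db}b&=1-2\mu, & t^2\frac{b''}b&=-2D\mu-2\mu(1-2\mu).
\end{align*}
We read off that
\begin{equation}\label{ab}
0<\frac{a''}a\leq-\frac{b''}b,\qquad \frac{a''}a\leq\frac{a'b'}{ab},\qquad 0<b'\leq1,\qquad \frac{b'}b\geq\frac4{5t}.
\end{equation}
The function $b$ is smooth and odd on $\R$, with $b'(0)=1$. Moreover $a\geq t^{11/10}$, so $1/a$ is integrable at infinity.

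\subsection{The core}

Let $M_0$ be the complement of an open coordinate ball in $M$. It carries a metric $h$ with
\begin{equation}\label{h}
\ric_h\geq-\tfrac12h,\qquad h=dz^2+\eps^2g_\Sph\ \text{ near }\partial M_0 .
\end{equation}
To see this, take any metric which is a round cylinder near the boundary, and scale it up until the curvature bound holds. Then prolong the cylinder by $dz^2+R(z)^2g_\Sph$, where $R$ passes from its initial constant value to the constant $\eps$. On a long enough interval $R'/R$ and $R''/R$ can be made as small as we like, and the bound persists. The \emph{core} is $(0,\infty)\times M_0$ with
\[
\gbar=-dt^2+t^2h .
\]

\subsection{The neck}

Choose $z_0<0$ and a smooth $\zeta:[z_0,0]\to[0,1]$ with $\zeta=0$ near $z_0$, $\zeta=1$ near $0$, and $|\zeta'|,|\zeta''|\leq\eta$. The \emph{neck} is $(0,\infty)\times[z_0,0]\times\Sph^m$ with
\[
\gbar=-dt^2+\frac{t^2}{W^2}\,dz^2+\eps^2t^2W^4g_\Sph,\qquad W=1-\zeta(z)^2+\zeta(z)^2\omega(t).
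\]
Near $z=z_0$ we have $W=1$, so the neck attaches smoothly to the core. Near $z=0$ we have
\begin{equation}\label{KS}
\gbar=-dt^2+a(t)^2dz^2+\eps^2b(t)^2g_\Sph .
\end{equation}

\subsection{The transition region and the wedge}

On $\{(t,\rho):0<t<\frac54\rho\}\times\Sph^m$ we define
\begin{equation}\label{metric}
\gbar=-dt^2+A(t,\rho)^2d\rho^2+r^2g_\Sph,\qquad r=\eps\,b(\ell(t,\rho)),
\end{equation}
with $A$ and $\ell$ as follows. We call $\{t\leq\rho/4\}$ the \emph{transition region} and $\{t\geq\rho/4\}$ the \emph{wedge}.

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $(-\infty,\frac18]$ and $\psi=0$ on $[\frac14,\infty)$. Put
\begin{equation}\label{A}
A(t,\rho)=\exp\left(-\int_t^\infty\psi\Bigl(\frac s\rho\Bigr)\frac{a'(s)}{a(s)}\,ds\right).
\end{equation}
In the wedge $A=1$, so the base is flat there. We also use the boosted coordinates
\[
T=\frac{5t-4\rho}3,\qquad X=\frac{5\rho-4t}3 .
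\]
They satisfy $-dt^2+d\rho^2=-dT^2+dX^2$, and
\[
t=\frac{5T+4X}3,\qquad 2t-\rho=2T+X,\qquad \frac{3\rho-2t}7=\frac{2T+7X}{21}.
\]
The condition $t<\frac54\rho$ reads $X>0$.

Let $\Psi$ be a smooth concave function which equals $\min\{\sigma,(3-2\sigma)/7\}$ outside a compact subset of $(\frac14,\frac12)$; the corner of this minimum is at $\sigma=\frac13$. Let $f$ be a smooth concave function on $[0,\frac12]$ with
\[
f(\xi)=\sin\xi\ \text{ near }0,\qquad f(\xi)=\eps\,\frac{2+7\xi}{21}\ \text{ for }\xi\geq\tfrac13 .
\]
It is obtained by smoothing the minimum of these two concave functions, which cross exactly once, in $(0,\frac13)$. Set
\[
\ell=\begin{cases}
\rho\,\Psi(t/\rho), & t\leq\rho/2,\\
(2T+7X)/21, & t\geq\rho/2\text{ and }X\geq T/2,\\
\eps^{-1}\,Tf(X/T), & 0<X\leq T/2.
\end{cases}
\]
This function is smooth, positive and homogeneous of degree one. It equals $t$ in the transition region.

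\begin{lem}\label{ell}
With respect to the flat metric $-dT^2+dX^2$, the following hold.
\begin{enumerate}
\item $\ell$ is concave, $\ell\leq t$ and $\partial_T\ell\geq0$.
\item For $\rho/4\leq t\leq\rho/2$, the function $\ell$ is independent of $\eps$, and $\ell\geq\frac47t$, $|d\ell|^2\leq\frac14$.
\item For $t\geq\rho/2$ we have $0\leq\partial_T\ell\leq\frac2{21}$ and $\frac13\leq\partial_X\ell\leq\eps^{-1}$. Moreover, $-\hess\ell$ is a non-negative multiple of the square of a space-like covector.
\end{enumerate}
\end{lem}

\begin{proof}
With $\sigma=t/\rho$ and $\xi=X/T$, the Hessian of $\ell$ in the three cases is
\[
\frac{\Psi''}\rho(dt-\sigma\,d\rho)^2,\qquad 0,\qquad \frac{f''}{\eps T}(dX-\xi\,dT)^2 .
\]
This gives concavity and the last claim in (3). A concave function lies below its tangent planes, so $\ell\leq t$. A positive concave function on a half-line $\{X=\mathrm{const},\,T\geq T_0\}$ is non-decreasing, so $\partial_T\ell\geq0$.

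For (2), note that $\Psi/\sigma$ is non-increasing with value $\frac47$ at $\sigma=\frac12$, and that $\partial_\rho\ell=\Psi-\sigma\Psi'$ increases from $0$ to $\frac37$. For (3), note that $\eps\,\partial_X\ell=f'$ decreases from $1$ to $\eps/3$, while $\eps\,\partial_T\ell=f-\xi f'$ increases from $0$ to $2\eps/21$.
\end{proof}

\subsection{Gluing}

For $t\leq\rho/8$, formula \eqref{A} gives $A=a(t)\alpha(\rho)$, where $\alpha$ is smooth and $0<\alpha(\rho)\leq1/a(\rho/8)$. Therefore
\[
z=\int_\rho^\infty\alpha(s)\,ds
\]
is finite and can replace $\rho$ as a coordinate, with $z\to0^+$ as $\rho\to\infty$. In this coordinate \eqref{metric} coincides with \eqref{KS} for $t\leq\rho/8$. For bounded $t$ this inequality holds as soon as $z>0$ is small. Hence \eqref{metric} continues the neck smoothly across $z=0$.

Near $X=0$ we have $\gbar=-dT^2+dX^2+r^2g_\Sph$ with $r=\eps\,b(\eps^{-1}T\sin(X/T))$. This is a smooth odd function of $X$ with $\partial_Xr=1$ at $X=0$. If we regard $X$ and the point of $\Sph^m$ as polar coordinates of $x\in\R^n$, then $\gbar$ extends smoothly to the \emph{axis} $\{x=0,\,T>0\}$. We include the axis in the wedge.

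\begin{defn}\label{N}
Let $(N,\gbar)$ be the union of the core, the neck, the transition region and the wedge, time-oriented by increasing $t$.
\end{defn}

\section{Curvature estimates: The energy conditions}\label{energy-sec}

\begin{thm}\label{energy}
If $\eta$ and $\eps$ are small enough, then $(N,\gbar)$ satisfies the time-like convergence condition. If $n\geq3$, it also satisfies the dominant energy condition, and $\scal\geq c\,t^{-2}$ for some $c>0$.
\end{thm}

We prove this one region at a time. Below, $C$ denotes constants which depend only on $n$, $\psi$ and $\Psi$.

\subsection{The core}

Here $\ric(\partial_t,\cdot)=0$, and $\ric=\ric_h+mh\geq\frac12h$ on $TM_0$ by \eqref{h}. So $\ric$ is semi-definite and $\scal\geq\frac n2t^{-2}$. Lemma \ref{dec} applies with $\lambda=0$.

\subsection{The neck}

We apply \eqref{ricci} with $A=t/W$ and $r=\eps tW^2$. Note that $\omega\leq W\leq1$. Put
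\[
q=\frac{\zeta^2\omega}W\in[0,1],\qquad \vartheta=-\frac{DW}W=\mu q\in\Bigl[0,\frac1{10}\Bigr].
\]
Then $DA/A=1+\vartheta$ and $Dr/r=1-2\vartheta$. From $Dq=-\mu q(1-q)$ we obtain
\begin{equation}\label{Dtheta}
-\tfrac1{10}\vartheta\leq D\vartheta\leq2\vartheta .
\end{equation}
The spatial derivatives satisfy
\begin{equation}\label{spatial}
|W_z|\leq2\eta,\qquad |W_{zz}|\leq4\eta,\qquad
|W\vartheta_z|=\frac{2\mu\zeta|\zeta'|\omega}W\leq\eta\sqrt\vartheta .
\end{equation}
Furthermore $t\,e_1r/r=2W_z$ and $t^2e_1e_1r/r=2WW_{zz}+4W_z^2$. Inserting all this into \eqref{ricci} and using \eqref{Dtheta} and \eqref{spatial}, we find
\begin{align*}
t^2R_{00}&=(2m-1)(D\vartheta+\vartheta)-(4m+1)\vartheta^2\geq\bigl(\tfrac75m-1\bigr)\vartheta\geq\tfrac25\vartheta,\\
t^2|R_{01}|&=2m\,|W\vartheta_z+3\vartheta W_z|\leq6m\eta\sqrt\vartheta,\\
t^2R_{11}&\geq D\vartheta+\vartheta+\vartheta^2+m(1+\vartheta)(1-2\vartheta)-C\eta\geq\tfrac45-C\eta,\\
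t^2R_{22}&\geq-2D\vartheta+(1-\vartheta)(1-2\vartheta)+\frac{m-1}{\eps^2}-C\eta
\geq\frac3{10}+\frac{m-1}{\eps^2}-C\eta .
\end{align*}
Fix $\eta$ so small that these bounds give $R_{11},R_{22}>0$ and $R_{01}^2\leq R_{00}R_{11}$. Then $\ric$ is semi-definite, and Lemma \ref{dec} applies. Since $t^2R_{00}\leq C$, we also have
\begin{equation}\label{scal}
t^2\scal=t^2(-R_{00}+R_{11}+mR_{22})\geq m(m-1)\eps^{-2}-C .
\end{equation}
The right hand side is positive for $m\geq2$ and small $\eps$.

\subsection{The transition region}

Here $r=\eps b(t)$ and $k=A_t/A=\psi\,a'/a$, with $\psi$ evaluated at $t/\rho$. Since $\psi'\leq0$ and $\psi^2\leq\psi$,
\[
\frac{A_{tt}}A=k_t+k^2\leq\psi\,\frac{a''}a .
\]
Also $|A_{tt}/A|\leq Ct^{-2}$, because $\rho\geq4t$. No derivative in $\rho$ appears in \eqref{ricci}. We have $R_{01}=0$, and \eqref{ab} yields
\begin{align*}
R_{00}&=-\frac{A_{tt}}A-m\frac{b''}b\geq0,\\
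R_{00}+R_{11}&=m\Bigl(k\frac{b'}b-\frac{b''}b\Bigr)\geq0,\\
R_{00}+R_{22}&=\Bigl(k\frac{b'}b-\frac{A_{tt}}A\Bigr)+(m-1)\Bigl(\frac{\eps^{-2}+(b')^2}{b^2}-\frac{b''}b\Bigr)\geq\frac{m-1}{\eps^2t^2}.
\end{align*}
Thus $\ric+R_{00}\,\gbar$ is semi-definite with $R_{00}\geq0$, which implies time-like convergence.

Let $m\geq2$. Since $R_{00}\leq Ct^{-2}$, we have $R_{22}\geq R_{00}$ for small $\eps$. Then
\[
\ric-R_{00}(g_F-g_Q)=(R_{00}+R_{11})A^2d\rho^2+(R_{22}-R_{00})g_F
\]
is semi-definite, and Lemma \ref{dec} applies with $\lambda=R_{00}$. The estimate \eqref{scal} holds here too.

\subsection{The wedge}

By continuity it suffices to work off the axis. On the flat base consider
\begin{equation}\label{P}
P=-\frac{\hess r}r=-\frac{b''(\ell)}{b(\ell)}\,d\ell^2-\frac{b'(\ell)}{b(\ell)}\hess\ell .
\end{equation}
By \eqref{ab} and Lemma \ref{ell}, the tensor $P$ is semi-definite and $|dr|^2=\eps^2b'(\ell)^2|d\ell|^2\leq1$. Formula \eqref{ricci} says that $\ric=mP$ on the base, and that
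\[
R_{22}=\tr P+(m-1)\frac{1-|dr|^2}{r^2},\qquad \scal=m\tr P+mR_{22}.
\]
Here $\tr P=-P_{00}+P_{11}$ in any orthonormal frame of the base. After scaling and a choice of this frame, a time-like vector has the form $Y=e_0+Y_F$, with $Y_F$ tangent to the sphere and $|Y_F|<1$. Hence
\[
\ric(Y,Y)\geq mP_{00}-P_{00}|Y_F|^2\geq0 .
\]

Now let $m\geq2$. We show that $R_{22}\geq0$, so that $\ric$ is semi-definite, and we bound $\scal$. For $\rho/4\leq t\leq\rho/2$, Lemma \ref{ell} (2), homogeneity of $\ell$ and $r\leq\eps t$ give
\[
|\tr P|\leq\frac C{t^2},\qquad \frac{1-|dr|^2}{r^2}\geq\frac3{4\eps^2t^2}.
\]
Both claims follow there for small $\eps$.

For $t\geq\rho/2$, Lemma \ref{ell} (3) shows that both terms of \eqref{P} are non-negative multiples of squares of space-like covectors. Thus $\tr P\geq0$ and $R_{22}\geq0$. It remains to bound $(1-|dr|^2)/r^2$ below by a positive multiple of $t^{-2}$. If $X\geq T/2$, then $|dr|^2\leq\frac19$ and $r\leq t$. If $\xi=X/T\in(0,\frac12]$, then $r\leq Tf(\xi)\leq t\xi$ and
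\[
1-|dr|^2\geq1-f'(\xi)^2\geq c\,\xi^2
\]
for some $c>0$, because $f'$ is positive, non-increasing and equal to $\cos\xi$ near $0$. This proves Theorem \ref{energy}. \qed

\section{Causal structure and future completeness}\label{causal-sec}

The function $t$ is continuous on $N$ and smooth off the axis. It is proper as a map to $(0,\infty)$, since on $\{z\geq0\}$ the coordinate $z$ is bounded by its value at $\rho=\frac45t$. We first smooth it. Let $\kappa$ be a smooth even convex function with $\kappa(\xi)=|\xi|$ for $|\xi|\geq\frac14$. Put
\[
\tau=\tfrac13T\bigl(5+4\kappa(X/T)\bigr)\ \text{ on }\{X\leq T/2\},\qquad \tau=t\ \text{ elsewhere}.
\]

\begin{prop}\label{GH}
The function $\tau:N\to(0,\infty)$ is smooth and proper, with
\begin{equation}\label{steep}
t\leq\tau\leq\tfrac65t,\qquad \gbar(\nbar\tau,\nbar\tau)\leq-1 .
\end{equation}
Its level sets are Cauchy hypersurfaces diffeomorphic to $M$.
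\end{prop}

\begin{proof}
We have $0\leq\kappa-|\xi|\leq\frac14$, $|\kappa'|\leq1$ and $\kappa-\xi\kappa'\geq0$. On $\{X\leq T/2\}$,
\[
3\,d\tau=\bigl(5+4(\kappa-\xi\kappa')\bigr)dT+4\kappa'\,dX .
\]
This gives \eqref{steep}, and hence properness. A causal curve parametrized by $\tau$ has bounded velocity on each compact slab, with respect to any Riemannian metric. So $\tau$ maps every inextendible causal curve bijectively onto $(0,\infty)$. A level set consists of $M_0$, a cylinder over $\Sph^m$ and a ball around the axis, glued by the identity of $\Sph^m$. It is therefore diffeomorphic to $M$.
\end{proof}

Let $U=\{t>\rho/4\}$ be the interior of the wedge. Since $\rho\to\infty$ as $z\to0^+$, its closure does not meet $\{z=0\}$. Its boundary is thus the space-like hypersurface $\{t=\rho/4\}$, which future directed causal curves can only cross into $U$. Hence such curves never leave $U$.

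\begin{prop}\label{complete}
Every causal geodesic of $(N,\gbar)$ is future complete.
\end{prop}

\begin{proof}
For a metric of the form $-du^2+g_u$ one has $\hess u=-\frac12\partial_ug_u$. On $N\setminus U$ the metric has this form with $u=t$, and all the scale factors are non-decreasing in $t$. On $U$ it has this form with $u=T$, and $\partial_Tr\geq0$ by Lemma \ref{ell} (1). Therefore
\begin{equation}\label{concave}
\hess t\leq0\ \text{ on }N\setminus U,\qquad \hess T\leq0\ \text{ on }U .
\end{equation}
Let $\gamma$ be a future inextendible causal geodesic. By Proposition \ref{GH}, $t\to\infty$ along $\gamma$. If $\gamma$ never enters $U$, then $t$ is a concave function of the affine parameter, which must therefore be unbounded. Otherwise $\gamma$ eventually stays in $U$. There $X$ grows no faster than $T$, so $T\to\infty$, and the same argument applies to $T$.
\end{proof}

\begin{prop}\label{inext}
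For $n\geq3$ the space-time $(N,\gbar)$ has no proper $C^2$ extension.
\end{prop}

\begin{proof}
Suppose $N$ is a proper open subset of a connected Lorentzian manifold with $C^2$ metric, and let $p\in\partial N$. In a convex neighbourhood of $p$ choose a point $q$ time-like related to $p$. If $q\in N$, the geodesic from $q$ to $p$ leaves $N$. If $q\notin N$, the geodesic to $q$ from a point of $N$ close to $p$ is time-like and leaves $N$.

In both cases we obtain a time-like geodesic in $N$ of finite length, inextendible at one end, along which $\scal$ is bounded. By Proposition \ref{complete} that end is the past end. Then $t\to0$ along it, and $\scal\to\infty$ by Theorem \ref{energy}. This is a contradiction.
\end{proof}

The future causal boundary is called space-like if the past of one future inextendible time-like curve is never properly contained in the past of another.

\begin{prop}\label{boundary}
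The future causal boundary of $(N,\gbar)$ is not space-like.
\end{prop}

\begin{proof}
Let $\gamma\subset U$ be the time-like curve $X=\sqrt{1+T^2}$, $T\geq0$, at a fixed point of $\Sph^m$. Following ingoing radial null lines, we see that all of $U$ lies in the past of the axis. Hence so does $I^-(\gamma)$. The function $T-X$ is non-decreasing along future directed causal curves in $U$. It is positive on the axis and negative on $\gamma$. So $I^-(\gamma)$ contains no point of the axis, and the inclusion is proper.
\end{proof}

\section{Mean curvature of Cauchy hypersurfaces}\label{mean-sec}

\subsection{The mean curvature changes sign}\label{sign-sub}

Define the continuous function
\[
B=2t-\rho=2T+X\ \text{ on }\{t>\rho/2\},\qquad B=0\ \text{ elsewhere on }N .
\]
Off the axis its positive level sets are space-like, with future unit normal $\nu_B=(2\partial_T-\partial_X)/\sqrt3$. This vector field is parallel on the base. By \eqref{ab} and Lemma \ref{ell}, the mean curvature of the level sets is
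\begin{equation}\label{HB}
H_B=m\,\frac{\nu_B(r)}r=m\,\frac{b'(\ell)}{b(\ell)}\cdot\frac{2\partial_T\ell-\partial_X\ell}{\sqrt3}
\leq-\frac{4m}{5\ell}\cdot\frac1{7\sqrt3}\leq-\frac1{16\tau}.
\end{equation}

\begin{prop}\label{negative}
Let $\Sigma$ be a space-like Cauchy hypersurface and $p$ a maximum point of $B|_\Sigma$. Then $B(p)>0$, the point $p$ is not on the axis, $\nu(p)=\nu_B(p)$, and
\[
H_\Sigma(p)\leq H_B(p)<0 .
\]
\end{prop}

\begin{proof}
The maximum exists since $\Sigma$ is compact. The axis is an inextendible time-like curve on which $B>0$. It meets $\Sigma$, so $B(p)>0$. Near the axis $\Sigma$ is a smooth graph $T=w(x)$, and $2w(x)+|x|$ cannot have a local maximum at $x=0$. Hence $p$ lies off the axis. Near $p$ the hypersurface $\Sigma$ lies on the past side of the smooth level set $\{B=B(p)\}$, and touches it at $p$. The normals therefore agree at $p$, and comparing second derivatives gives $H_\Sigma(p)\leq H_B(p)$.
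\end{proof}

\begin{prop}\label{positive}
Every space-like Cauchy hypersurface $\Sigma$ has a point where $H>0$.
\end{prop}

\begin{proof}
By \eqref{steep} we have $d(\Sigma,\cdot)\leq\tau$. Let $t_1=\max_\Sigma\tau$. For $L>t_1$, the set $\{q\in J^+(\Sigma):d(\Sigma,q)\leq L\}$ thus contains the part $[t_1,L]\times M_0$ of the core. The volume of this part grows like $L^{n+1}$. By Lemma \ref{comparison} (3) this is impossible if $H\leq0$.
\end{proof}

\noindent Together with Theorem \ref{energy} and Propositions \ref{GH}, \ref{complete} and \ref{inext}, this proves Theorem \ref{main}.

\subsection{Breakdown of the flow}\label{flow-sub}

Let $F$ solve \eqref{flow} with $\mathcal H\geq c>0$, and put $B_{\max}(s)=\max B\circ F(s)$. This function is positive and locally Lipschitz. Wherever it is differentiable, its derivative equals $\partial_s(B\circ F)$ at a maximum point. Since $dB(\nu_B)=\sqrt3$, Proposition \ref{negative} gives
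\[
B_{\max}'=\sqrt3\,(H-\mathcal H)\leq-\sqrt3\,c
\]
almost everywhere. The existence time is therefore at most $B_{\max}(0)/(\sqrt3\,c)$. This proves Corollary \ref{main-flow}.

\subsection{Strict time-like convergence}\label{conformal-sub}

\begin{proof}[Proof of Theorem \ref{main-strict}]
On $\widehat N=\{\tau>1\}$ consider $\widehat g=e^{2\phi}\gbar$, where $\phi$ is a function of $\tau$ with $w=\phi'>0$ and $w'<0$. The level sets of $\tau$ are Cauchy hypersurfaces of $\widehat N$. We have
\[
\widehat{\ric}=\ric-(n-1)(\hess\phi-d\phi^2)-\bigl(\tr\hess\phi+(n-1)|d\phi|^2\bigr)\gbar .
\]
The terms containing $w'$ are $-w'\bigl((n-1)d\tau^2+|d\tau|^2\gbar\bigr)$. On a causal vector $Y$ with $d\tau(Y)=1$ they contribute at least $-w'$. Such vectors form a compact set over each compact slab. Hence there is a smooth function $K\geq1$ on $[1,\infty)$, independent of $\phi$, with
\[
\widehat{\ric}(Y,Y)\geq-w'-K(\tau)(w+w^2).
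\]
For a constant $c\geq1$ choose
\[
w(\tau)=\Bigl(c\,\exp\Bigl(2\int_1^\tau K\Bigr)-1\Bigr)^{-1}.
\]
Then $-w'=2K(w+w^2)$, so $\widehat{\ric}$ is positive on non-zero causal vectors. The function $w$ decays exponentially. Thus $w$ and $\phi$ are bounded on $\{\tau\geq\tau_0\}$ for every $\tau_0>1$.

Let $\gamma$ be a future directed causal geodesic of $\widehat g$, and let $u$ be $t$ on $N\setminus U$ or $T$ on $U$. Then
\[
(u\circ\gamma)''=\hess u(\gamma',\gamma')-2\,d\phi(\gamma')\,du(\gamma')
+w\,e^{-2\phi}\,\gbar(\nbar\tau,\nbar u)\,\widehat g(\gamma',\gamma').
\]
The first term is non-positive by \eqref{concave}, and so is the second. The third is bounded towards the future. Hence $u$ cannot tend to $+\infty$ in finite affine parameter, and future completeness follows as in Proposition \ref{complete}. Since $\phi$ is bounded on the future of any Cauchy hypersurface, the proof of Proposition \ref{positive} applies as well.

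The function $d\tau(\nu_B)$ is bounded. By \eqref{HB} the new mean curvature of the level sets of $B$ satisfies
\begin{equation}\label{HBhat}
e^\phi\widehat H_B=H_B+n\,w\,d\tau(\nu_B)\leq-\frac1{16\tau}+Cw .
\end{equation}
For $c>1$ we have $w\leq((c-1)\tau)^{-1}$. So for large $c$ the right hand side is negative everywhere, and the proof of Proposition \ref{negative} applies. This gives (1).

Now take $c=1$. Then $w\to\infty$ as $\tau\to1$, so the level sets of $\tau$ close to $\tau=1$ have positive mean curvature for $\widehat g$. By \cite[Theorem 3]{GL24}, a space-time as in Setting \ref{setting} with a Cauchy hypersurface of mean curvature $H\geq0$ has a CMC Cauchy hypersurface. On the other hand $\tau\geq B/2$, so \eqref{HBhat} is negative on $\{B>B_0\}$ for some large $B_0$. The mean curvature of any Cauchy hypersurface meeting this set therefore changes sign. The set is non-empty and contains the future of each of its points. This gives (2).
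\end{proof}

\section{Non-compact hypersurfaces as the only obstruction}\label{pocket-sec}

From now on $(N,\gbar)$ is an arbitrary space-time as in Setting \ref{setting}. By Bernal and S\'anchez \cite{BS} we may write $N=\R\times M$ and $\gbar=-\alpha^2d\tau^2+g_\tau$, where the level sets of $\tau$ are space-like Cauchy hypersurfaces.

\subsection{Pockets as barriers}

\begin{lem}\label{deform}
Let $\Sigma$ be a connected space-like hypersurface with $H\leq0$, and let $Z\subsetneq\Sigma$ be compact. There are a neighbourhood $Z'$ of $Z$ and a compactly supported variation $F_s:\Sigma\to N$ of the inclusion such that, for small $s>0$ and all $x\in Z'$,
\[
F_s(x)\in I^-(x),\qquad H_s(x)<0 .
\]
\end{lem}

\begin{proof}
A normal variation with velocity $\varphi\nu$ changes $H$ at the rate
\[
\mathcal L\varphi=\Delta\varphi-\bigl(|\sff|^2+\ric(\nu,\nu)\bigr)\varphi .
\]
Choose a connected, relatively compact, smooth domain $G\supset Z$ with non-empty boundary. By time-like convergence, $\mathcal L$ obeys the maximum principle on $G$. So we can solve $\mathcal L\varphi_1=1$ with boundary value $0$, and $\mathcal L\varphi_0=0$ with boundary value $1$, and we have $\varphi_0>0$ on $\overline G$. For large $C$ the function $\varphi=\varphi_1+C\varphi_0$ is positive with $\mathcal L\varphi=1$. Cut it off outside a neighbourhood of $Z$ and put $F_s=\exp(-s\varphi\nu)$. Near $Z$ we get $H_s=H-s+O(s^2)$.
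\end{proof}

Part (2) of the next result is a non-compact counterpart of the rigidity in Hawking's theorem, cf.\ \cite[Theorem 7.23]{Min}.

\begin{prop}\label{avoid}
Let $\Sigma$ be a pocket.
\begin{enumerate}
\item If $S$ is a space-like Cauchy hypersurface with $H_S\geq0$, then $\Sigma\cap I^-(S)=\emptyset$.
\item $\Sigma\cap\mathcal O=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d_k=d(\cdot,S)$ for all $k$ in case (1), and $d_k=d(\cdot,S_k)-k$ in case (2). These functions are continuous and non-increasing towards the future. The function
\[
\beta(x)=\limsup_{y\to x,\ k\to\infty}d_k(y)
\]
is upper semi-continuous. Suppose that the assertion fails. Then $\beta>c$ somewhere on $\Sigma$ for some real $c$, and in case (1) we can take $c>0$.

Choose $\tau_-$ with $\Sigma\subset\{\tau>\tau_-+1\}$. We claim that for large $k$ the sets $\{d_k>c,\ \tau\geq\tau_-\}$ lie in one compact set, on which the $d_k$ are uniformly bounded above. In case (1) this is clear. In case (2), let $k>|c|$ and $d_k(y)>c$, so that $d(y,S_k)>0$. If $y\in J^+(S)$, the reverse triangle inequality gives $d_k(y)\leq-d(S,y)$. If $y\in J^-(S)$, then $d_k(y)\leq d(y,S)$. The claim now follows from Lemma \ref{comparison} (2).

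Hence $\beta|_\Sigma$ attains a finite maximum $\beta_0>c$, on a compact set $Z$. Since $\Sigma$ is non-compact, Lemma \ref{deform} applies. Fix $x_0\in Z$, and sequences $y_j\to x_0$ and $k_j\to\infty$ with $d_{k_j}(y_j)\to\beta_0$. Fix a small $s>0$. For large $j$ we have $F_s(x_0)\in I^-(y_j)$, so
\[
d_{k_j}(F_s(x_0))\geq d_{k_j}(y_j)>c .
\]
Thus $d_{k_j}\circ F_s$ attains its maximum at some $x_j$, in a compact subset of $\Sigma$ independent of $j$ and $s$. Lemma \ref{comparison} (1) gives $H_s(x_j)\geq0$ in case (1), and $H_s(x_j)\geq-n/(k_j+c)$ in case (2). A limit point $x^s$ of $(x_j)$ therefore satisfies
\[
H_s(x^s)\geq0,\qquad \beta(F_s(x^s))\geq\beta_0 .
\]
By the second inequality and semi-continuity, all limit points of $x^s$ as $s\to0$ lie in $Z$. So $x^s\in Z'$ for small $s$, which contradicts the first inequality.
\end{proof}

\subsection{$C^1$-estimates: An interior gradient bound}

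For a space-like hypersurface $\Sigma$ let $u=\tau|_\Sigma$, and let $v=-\gbar(\nu,\alpha^{-1}\partial_\tau)\geq1$ be the gradient function. The following is a special case of the interior estimate of Bartnik \cite{BarActa}. We include the short proof.

\begin{prop}\label{gradient}
Let $\Sigma\subset\{\tau\geq\tau_-\}$ be a compact space-like hypersurface with $H=\mathcal H|_\Sigma$, where $\mathcal H\in C^\infty(N)$, and let $\tau_+>\tau_-$. Then
\[
v\leq2\Bigl(\frac{\tau_+-\tau_-}{\tau_+-u}\Bigr)^K\quad\text{on }\{u<\tau_+\}.
\]
Here $K$ depends only on the slab $\{\tau_-\leq\tau\leq\tau_+\}$ and on a bound for the $C^1$-norm of $\mathcal H$ there.
\end{prop}

\begin{proof}
Let $\lambda$ be the largest modulus of a principal curvature. By \cite[Proposition 2.1 and proof of Theorem 3.1]{Bar84}, in the slab we have
\begin{gather*}
\Delta v\geq v|\sff|^2-Cv^2|\sff|-Cv^3,\qquad |\nabla v|\leq\lambda v+Cv^2,\\
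|\Delta u|\leq Cv^2,\qquad |\nabla u|^2\geq C^{-1}(v^2-1).
\end{gather*}
The Cauchy-Schwarz inequality gives $|\sff|^2\geq(1+\frac1n)\lambda^2-H^2$. With Young's inequality we obtain
\[
\Delta\log v\geq\tfrac1{2n}|\nabla\log v|^2-Cv^2 .
\]
If $\{u<\tau_+\}$ is non-empty, then $\log v+K\log(\tau_+-u)$ attains its maximum there. At that point $\nabla\log v=K\nabla u/(\tau_+-u)$, and therefore
\[
0\geq\Bigl(\frac{K^2}{2n}-K\Bigr)\frac{|\nabla u|^2}{(\tau_+-u)^2}-\frac{CKv^2}{\tau_+-u}-Cv^2 .
\]
Since $\tau_+-u\leq\tau_+-\tau_-$, for large $K$ this forces $v\leq2$ at the maximum point. The estimate follows.
\end{proof}

\subsection{Existence of pockets}

We use the following existence theorem of Gerhardt \cite{Ger83,Ger00} and Bartnik \cite{Bar84}.

\begin{thm}\label{barriers}
Let $\tau_-<\tau_+$ and $\mathcal H\in C^\infty(N)$. Suppose that $H>\mathcal H$ on $\{\tau=\tau_-\}$ and $H<\mathcal H$ on $\{\tau=\tau_+\}$. Then between these two slices there is a smooth space-like graph over $M$ with $H=\mathcal H$.
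\end{thm}

\begin{prop}\label{exist-pocket}
Suppose there is no CMC Cauchy hypersurface. Then for every $\tau_0\in\R$ there is a pocket which meets $\{\tau\leq\tau_0\}$ and is maximal outside a compact set.
\end{prop}

\begin{proof}
Let $S=\{\tau=\tau_0\}$ and $\tau_-=\tau_0-1$. Fix a smooth function $\chi\geq0$ with compact support in $\{\tau<\tau_0\}$, such that $\chi>1+|H|$ on the slice $\{\tau=\tau_-\}$.

We first solve $H=c-\chi$ for each $c\in(0,1)$. The set $K_{n/c}$ of Lemma \ref{comparison} is compact. Choose $\tau_+>\max_{K_{n/c}}\tau$, and a smooth $\chi_c\geq0$ which vanishes on $J^-(S)\cup K_{n/c}$ and exceeds $|H|$ on the slice $\{\tau=\tau_+\}$. Theorem \ref{barriers} gives a space-like graph $\Sigma_c=\{\tau=u_c\}$ with $u_c\geq\tau_-$ and $H=c-\chi+\chi_c$. It is a Cauchy hypersurface. If $L=d(S,\Sigma_c)>0$, then at a point of $\Sigma_c$ realizing this distance we have $c\leq H\leq n/L$, by Lemma \ref{comparison} (1). Hence $\Sigma_c\subset J^-(S)\cup K_{n/c}$ in any case, and so
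\[
H=c-\chi\quad\text{on }\Sigma_c .
\]
Since $\Sigma_c$ is not CMC, it meets the support of $\chi$. Thus $\min u_c\leq\tau_0$.

Now let $c\to0$. The graphs are space-like, so for each $\tau_1$ the functions $\min\{u_c,\tau_1\}$ are uniformly Lipschitz. Along a subsequence, $u_c$ therefore converges to a continuous function $u:M\to[\tau_-,\infty]$ with $\min u\leq\tau_0$. The convergence is locally uniform on the open set $\Omega=\{u<\infty\}$. By Proposition \ref{gradient}, applied with $\mathcal H=c-\chi$, the gradient functions are locally uniformly bounded on $\Omega$. The mean curvature equation is then locally uniformly elliptic, and interior elliptic estimates give smooth convergence on $\Omega$.

The graph of $u$ over $\Omega$ is thus a space-like hypersurface with $H=-\chi\leq0$. It is closed in $N$, since $u\to\infty$ at $\partial\Omega$. Suppose $\Omega=M$. Then the graph is a Cauchy hypersurface, so by assumption $\{H=0\}$ is a proper subset of it. Lemma \ref{deform}, with $Z=\{H=0\}$, deforms it into a Cauchy hypersurface with $H<0$. This contradicts Lemma \ref{comparison} (4).

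Hence $\Omega\neq M$. As $M$ is connected, every component of $\Omega$ is non-compact. The graph over a component containing a minimum point of $u$ is the required pocket.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-pocket}]
Assume (1). The chronological past of any Cauchy hypersurface contains $\{\tau\leq\tau_0\}$ for some $\tau_0$. So Proposition \ref{exist-pocket} gives (2), with pockets that are maximal outside a compact set.

Conversely, let $S$ be a CMC Cauchy hypersurface. By Lemma \ref{comparison} (4) we have $H_S\geq0$. By Proposition \ref{avoid} (1) no pocket meets $I^-(S)$, so (2) fails.

Finally, no pocket meets $\mathcal O$ by Proposition \ref{avoid} (2). If $\mathcal O$ contains a Cauchy hypersurface, it also contains the past of that hypersurface. Then (2) fails, and a CMC Cauchy hypersurface exists.
\end{proof}

\begin{thebibliography}{Bar88b}

\bibitem[Bar84]{Bar84} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

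\bibitem[Bar88a]{Bar88} R. Bartnik, \emph{Remarks on cosmological spacetimes and constant mean curvature surfaces}, Comm. Math. Phys. \textbf{117} (1988), 615--624.

\bibitem[Bar88b]{BarActa} R. Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem[BEE96]{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem[BeSa05]{BS} A. N. Bernal and M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem[BLP19]{BLP} M. Burkhart, M. Lesourd and D. Pollack, \emph{Null geodesic incompleteness of spacetimes with no CMC Cauchy surfaces}, arXiv:1902.07411.

\bibitem[CIP05]{CIP} P. T. Chru\'sciel, J. Isenberg and D. Pollack, \emph{Initial data engineering}, Comm. Math. Phys. \textbf{257} (2005), 29--42.

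\bibitem[DiHo17]{DH} J. Dilts and M. Holst, \emph{When do spacetimes have constant mean curvature slices?}, preprint, 2017.

\bibitem[EcHu91]{EH} K. Ecker and G. Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. \textbf{135} (1991), 595--613.

\bibitem[GaLi18]{GL18} G. J. Galloway and E. Ling, \emph{Existence of CMC Cauchy surfaces from a spacetime curvature condition}, Gen. Relativity Gravitation \textbf{50} (2018), article 108.

\bibitem[GaLi24]{GL24} G. J. Galloway and E. Ling, \emph{A CMC existence result for expanding cosmological spacetimes}, arXiv:2410.16619.

\bibitem[GeVe22]{GV} G. Gentile and B. Vertman, \emph{Prescribed mean curvature flow of non-compact space-like Cauchy hypersurfaces}, arXiv:2202.02424.

\bibitem[Ger83]{Ger83} C. Gerhardt, \emph{$H$-surfaces in Lorentzian manifolds}, Comm. Math. Phys. \textbf{89} (1983), 523--553.

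\bibitem[Ger00]{Ger00} C. Gerhardt, \emph{Hypersurfaces of prescribed mean curvature in Lorentzian manifolds}, Math. Z. \textbf{235} (2000), 83--97.

\bibitem[IsRe97]{IR} J. Isenberg and A. D. Rendall, \emph{Cosmological spacetimes not covered by a constant mean curvature slicing}, arXiv:gr-qc/9710053.

\bibitem[LiOh23]{LO1} E. Ling and A. Ohanyan, \emph{Examples of cosmological spacetimes without CMC Cauchy surfaces}, arXiv:2311.13715.

\bibitem[LiOh24]{LO2} E. Ling and A. Ohanyan, \emph{Vacuum cosmological spacetimes without CMC Cauchy surfaces}, arXiv:2407.21524.

\bibitem[Min26]{Min} E. Minguzzi, \emph{A Cauchy Busemann function approach to the geometry of cosmological spacetimes with applications to Bartnik's conjecture}, arXiv:2610.17092.

\bibitem[ONe83]{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[Ren96]{Ren} A. D. Rendall, \emph{Constant mean curvature foliations in cosmological spacetimes}, arXiv:gr-qc/9606049.

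\end{thebibliography}

\end{document}
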